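\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{\Phi}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Pc}{P_{\rm c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rank}{\mathrm{rank}}

\title{Recovery of Singular Sources from Linear Measurements: The Information Dimension Is Not the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles whether the R\'enyi information dimension is the minimum rate of noiseless linear measurements needed to recover a memoryless source. Wu and Verd\'u proved that it is for mixtures of discrete and absolutely continuous laws, which left open the laws with a singular continuous part. We show that the answer is negative and determine exactly how large the discrepancy can be. The absolutely continuous mass $\gamma$, the optimal rate $R^*$ and the information dimension $d$ satisfy $0\le\gamma\le R^*\le d\le1$, and every such triple occurs. In particular, there is a source $X$ of dimension one, asymptotically uniform at small scales, such that one measurement determines $n$ samples almost surely for every $n$. The source $X+X^2$, in contrast, requires all $n$ measurements. The analysis rests on a new achievable rate, the folded information dimension, and on two strong converses that hold for every matrix and every block length. The converses show that the information dimension does give the optimal rate for Salem laws and for laws generated by stationary ergodic digits.
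\end{abstract}

\section{Introduction}

Compressive sensing recovers a structured signal from fewer linear measurements than the signal has entries~\cite{CRT,Donoho}. When the signal is random and its law is known, the basic question is how many measurements per entry an optimal matrix and an optimal decoder need.

Wu and Verd\'u gave this question a Shannon-theoretic formulation~\cite{WV10,WV12}. They showed that the minimum rate $R^*$ equals the R\'enyi information dimension $d$~\cite{Renyi} when the entries are independent and identically distributed (i.i.d.) according to a mixture of a discrete and an absolutely continuous law. They also proved achievability bounds for general laws, including $R^*\le d$ for separated self-similar laws. However, their converse for general laws requires a Lipschitz decoder. This leaves open whether linearity of the encoder alone forces a rate of at least $d$.

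Later work has refined both directions. Achievability with almost every matrix is now known in terms of modified Minkowski dimension~\cite{Alberti} and Hausdorff dimension~\cite{BGS}. Polarization provides structured matrices for laws without a singular continuous part~\cite{HA,Yuan}. Converses have been obtained for H\"older decoders~\cite{GS} and for random vectors with an analytic parametrization~\cite{Alberti}. Alberti \emph{et al.} also exhibit a rectifiable random vector that can be recovered from fewer measurements than its dimension, but its entries are dependent.

The closest phenomena come from fractal geometry. Nazarov, Peres and Shmerkin~\cite{NPS} found products of two different Cantor measures whose projections are singular in a topologically large set of directions. Rapaport~\cite{Rapaport} constructed a planar self-similar measure with dense rotations and dimension above one that has discrete slices in a residual set of directions. Moreover, there are sets of Hausdorff dimension one that avoid countably many linear patterns~\cite{Keleti,Mathe}. Since a rationally independent set can be decoded from one integer combination of its points, such constructions can also be turned into counterexamples to the converse, although we are not aware that this has been noted. They rely on supports with gaps, and they give no rate bound for a general law.

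This paper studies the optimal linear rate of arbitrary memoryless sources. Our contributions are the following:

\begin{itemize}
\item A source of full support and information dimension one, asymptotically uniform at small scales, for which $x_1+2x_2+\dots+nx_n$ determines $(x_1,\dots,x_n)$ almost surely, through an explicit decoder;
\item An achievable rate for every memoryless source, which never exceeds the lower information dimension and can be zero when $d=1$;
\item Strong converses, valid for every matrix and every block length, for sources with a $p$-integrable characteristic function and for sources generated by stationary ergodic digits;
\item The exact range of the triple $(\gamma,R^*,d)$, and a proof that no quantity invariant under analytic changes of variable can equal $R^*$ for all sources.
\end{itemize}

Several of the tools are classical. The first construction is a generalized Riesz product, and its decoder adapts the second-moment test that distinguishes Riesz products~\cite{Peyriere}. The use of Baire category to find exceptional projections appears in~\cite{NPS,Rapaport}. The first converse uses a rank-one Brascamp--Lieb inequality~\cite{BL,Barthe}. The second is a form of Furstenberg's dimension conservation~\cite{Furstenberg} and is based on the projection entropy of Feng and Hu~\cite{FH}. For i.i.d.\ digits it can also be deduced from~\cite{FJ}. We give a direct proof that covers stationary ergodic digits.

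Section~\ref{sec:model} defines the model. Sections~\ref{sec:suff} and~\ref{sec:nec} give sufficient and necessary conditions for recovery. Section~\ref{sec:pt} combines them, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:lemmas} contains auxiliary lemmas, and Appendices~\ref{app:one}--\ref{app:digits} contain the longer proofs.

Throughout, matrices and vectors are set in boldface, $(\cdot)^{\sf T}$ is the transpose, and logarithms are natural. We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, $\{t\}=t-\lfloor t\rfloor$, and $|I|$ for the length of an interval. The matrix $\M_S$ consists of the columns of $\M$ indexed by $S$. A set is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem, a residual set of matrices is dense.

\section{System model}
\label{sec:model}

The vector $\x\in\R^n$ has i.i.d.\ entries distributed as a real random variable $X$. We observe
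\begin{equation}
\y=\M\x,\qquad \M\in\R^{\ell\times n}.
\label{eq:model}
\end{equation}
The probability of correct recovery is
\begin{equation}
\Pc(\M)=\sup_g\PP[g(\y)=\x],
\end{equation}
where $g$ ranges over Borel maps. For $0<\epsilon<1$, the optimal linear rate $R^*(X,\epsilon)$ is the infimum of the $R>0$ such that, for all large $n$, some $\M$ with $\lfloor Rn\rfloor$ rows has $\Pc(\M)\ge1-\epsilon$. Requiring a continuous decoder gives the same rate~\cite{WV10,WV12}.

The information dimension is
\begin{equation}
d(X)=\lim_{N\to\infty}\frac{H(\lfloor NX\rfloor)}{\log N},
\end{equation}
and $\underline d(X)$ is the corresponding lower limit. When finite, these numbers lie in $[0,1]$. For bounded $X$ we also use the equivalent definition~\cite{Guionnet,WV12}
\begin{equation}
d(X)=\lim_{\sigma\to0}\frac{I(X;X+\sigma Z)}{\log(1/\sigma)},
\label{eq:mi}
\end{equation}
where $Z$ is standard Gaussian and independent of $X$.

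Finally, $\gamma(X)$ is the mass of the absolutely continuous part of the law of $X$, and $\varphi_X(t)=\E[e(tX)]$ is its characteristic function.

\section{Sufficient conditions}
\label{sec:suff}

We begin with a particular source that displays the phenomenon in its extreme form, and then turn to arbitrary sources.

\subsection{Recovery from one measurement}

\begin{theorem}
\label{th:one}
Let $\psi:(0,1]\to[1,\infty)$ be nonincreasing, with $\psi(\delta)\to\infty$ as $\delta\to0$. There is a random variable $X$ on $[0,1]$, with law $\mu$ and $d(X)=1$, that has the following properties.
\begin{enumerate}
\item For every $n$, the row $\M=(1,2,\dots,n)$ has $\Pc(\M)=1$.
\item Every sufficiently short interval $I\subseteq[0,1]$ satisfies
\begin{equation}
|I|/\psi(|I|)\le\mu(I)\le|I|\,\psi(|I|).
\label{eq:flat}
\end{equation}
Moreover, $\mu(I)/\mu(I')\to1$ as $|I|\to0$, uniformly over adjacent intervals $I,I'\subseteq[0,1]$ of equal length.
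\item $|\varphi_{X+X^2}(t)|=\mathcal O(|t|^{-\alpha})$ for every $\alpha<1/2$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:one}.
\end{IEEEproof}

The condition on $\psi$ cannot be weakened. If (\ref{eq:flat}) held with a bounded $\psi$, then $\mu$ would have a density and $n$ measurements would be necessary (Lemma~\ref{lem:ac}). Thus an entropy deficit $\log N-H(\lfloor NX\rfloor)$ that grows arbitrarily slowly can reduce the number of measurements from $n$ to one. The third property is used in Section~\ref{sec:pt}.

\subsection{Arbitrary sources}

We define the \emph{folded information dimension} as
\begin{equation}
d_\circ(X)=\liminf_{N\to\infty}\ \inf_{\xi\ge1}\ \frac{H(\lfloor N\{\xi X\}\rfloor)}{\log N}.
\label{eq:fold}
\end{equation}
The information dimension averages the entropy over all scales. The folded dimension discards the scales coarser than $1/\xi$, so it sees the long window of scales with the least entropy. Taking $\xi=1$ shows that $d_\circ(X)\le\underline d(X)$.

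\begin{theorem}
\label{th:fold}
Let $X$ be arbitrary and let $R>d_\circ(X)$. There is $c>0$ such that, for all large $n$, a residual set of matrices $\M\in\R^{\lfloor Rn\rfloor\times n}$ has $\Pc(\M)\ge1-\exp(-cn)$. In particular, for every $0<\epsilon<1$,
\begin{equation}
R^*(X,\epsilon)\le d_\circ(X).
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:fold}.
\end{IEEEproof}

The proof perturbs a rational matrix. After scaling and reduction modulo one, the rational part confines the observation to a thin subset of a torus. The perturbation moves it off this subset by an amount proportional to one entry of $\x$. The decoder identifies the cell from which the observation was displaced and reads the entry from the displacement, at the price of one further measurement. A category argument then yields a single matrix that serves all entries at all precisions.

Theorem~\ref{th:fold} has two direct consequences:

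\begin{itemize}
\item If $\limsup_{t\to\infty}|\varphi_X(t)|=1$, that is, if Cram\'er's condition fails, then $R^*(X,\epsilon)=0$. Indeed, along a sequence of $\xi$ the variable $\xi X$ modulo one concentrates on arcs of vanishing length. For each $N$, the infimum of the entropy in (\ref{eq:fold}) is therefore at most $\log2$.

\item Let $X\in[0,1)$ have independent base-$q$ digits with entropies $h_j\log q$. Then $d(X)$ is the Ces\`aro limit of $(h_j)$ when that limit exists. The choice $\xi=q^a$, $N=q^L$ gives instead
\begin{equation}
R^*(X,\epsilon)\le\liminf_{L\to\infty}\ \inf_{a\ge0}\ \frac1L\sum_{j=a+1}^{a+L}h_j .
\end{equation}
\end{itemize}

\section{Necessary conditions}
\label{sec:nec}

By Theorem~\ref{th:one}, a converse for all matrices must use more than the dimension of the source. We give two sufficient kinds of structure. In both cases recovery below the threshold has probability exactly zero.

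\subsection{Sources with Fourier decay}

\begin{theorem}
\label{th:fourier}
In the model (\ref{eq:model}), let $1\le\ell<n$ and suppose that $\varphi_X\in L^{2n/\ell}(\R)$. Then $\Pc(\M)=0$ for every $\M\in\R^{\ell\times n}$. In particular, if $\varphi_X\in L^p(\R)$ with $2\le p<\infty$, then $R^*(X,\epsilon)\ge2/p$ for every $0<\epsilon<1$.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:fourier}.
\end{IEEEproof}

\subsection{Sources with stationary digits}

Let $(U_k)_{k\in\mathbb Z}$ be a stationary ergodic process with finitely many real values, let $0<r<1$, and set
\begin{equation}
X=\sum_{k\ge1}r^kU_k .
\label{eq:digits}
\end{equation}
No separation condition is imposed, so $X$ need not determine its digits. The class contains the Cantor law, all Bernoulli convolutions, and all self-similar laws with a common ratio $r$.

\begin{theorem}
\label{th:digits}
For the source (\ref{eq:digits}), the dimension $d(X)$ exists. If $\ell<n\,d(X)$, then $\Pc(\M)=0$ for every $\M\in\R^{\ell\times n}$.
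\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:digits}.
\end{IEEEproof}

\section{The phase transition}
\label{sec:pt}

We can now describe all the relations among the optimal rate, the absolutely continuous mass and the information dimension.

\begin{theorem}
\label{th:range}
Every source satisfies, for all $0<\epsilon<1$,
\begin{equation}
\gamma(X)\le R^*(X,\epsilon)\le d_\circ(X)\le\underline d(X).
\label{eq:chain}
\end{equation}
Conversely, whenever $0\le\gamma\le R\le d\le1$, there is a bounded source with $\gamma(X)=\gamma$, $d(X)=d$ and $R^*(X,\epsilon)=R$ for all $0<\epsilon<1$.
\end{theorem}

\begin{IEEEproof}
In (\ref{eq:chain}), only the first inequality remains to be shown. By Lemmas~\ref{lem:genie} and~\ref{lem:ac}, $\Pc(\M)$ is at most the probability that no more than $\ell$ entries come from the absolutely continuous part. This tends to zero at every rate below $\gamma(X)$.

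For the second statement we mix four laws.
\begin{itemize}
\item The law $\nu_1$ is uniform on $[0,1]$.
\item The law $\nu_2$ is the image under $x\mapsto x+x^2$ of a law $\mu$ from Theorem~\ref{th:one}. The law $\mu$ is singular. Otherwise, for $n=2$, both entries would come from its absolutely continuous part with positive probability, and Lemma~\ref{lem:ac} would contradict recovery from one measurement. Since the map is bi-Lipschitz on $[0,1]$, the law $\nu_2$ is singular and has dimension one.
\item The law $\nu_3$ on $[0,1]$ has independent binary digits. They vanish at the positions $j$ with $k^3<j\le k^3+k$ for some $k\ge1$, and are unbiased elsewhere. These positions are infinite in number and have density zero, so $\nu_3$ is singular and has dimension one.
\item The law $\nu_4$ is the unit mass at zero.
\end{itemize}
Let $X$ have law
\begin{equation}
\gamma\nu_1+(R-\gamma)\nu_2+(d-R)\nu_3+(1-d)\nu_4 .
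\end{equation}
Then $\gamma(X)=\gamma$. The entropy of a mixture of four discrete laws differs from the average of their entropies by at most $\log4$, so $d(X)=d$.

Take $\xi=2^{k^3}$ and $N=2^k$. Under $\nu_3$ and $\nu_4$ we have $\lfloor N\{\xi X\}\rfloor=0$ almost surely. Hence the entropy in (\ref{eq:fold}) is at most $\log2+R\log N$, and Theorem~\ref{th:fold} gives $R^*(X,\epsilon)\le R$.

Suppose now that $R>0$. By Theorem~\ref{th:one}, the law $(\gamma\nu_1+(R-\gamma)\nu_2)/R$ has its characteristic function in $L^p$ for every $p>2$. By Lemma~\ref{lem:genie} and Theorem~\ref{th:fourier}, $\Pc(\M)$ is at most the probability that no more than $\ell$ entries come from this law. This tends to zero at every rate below $R$.
\end{IEEEproof}

The preceding theorems also locate the transition exactly, for all $0<\epsilon<1$, in the following cases:

\begin{itemize}
\item For the sources (\ref{eq:digits}), Theorems~\ref{th:fold} and~\ref{th:digits} give $R^*(X,\epsilon)=d(X)$. The Cantor law, for example, has optimal linear rate $\log2/\log3$.

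\item Suppose that $d(X)=d$ and that $|\varphi_X(t)|=\mathcal O(|t|^{-\alpha/2})$ for all $\alpha<d$, as for a Salem law. Theorems~\ref{th:fold} and~\ref{th:fourier} give $R^*(X,\epsilon)=d$.

\item For the source of Theorem~\ref{th:one},
\begin{equation}
R^*(X,\epsilon)=0,\qquad R^*(X+X^2,\epsilon)=1.
\end{equation}
In fact, one measurement suffices for $X$, whereas for $X+X^2$ any $n-1$ measurements fail almost surely, by Theorem~\ref{th:fourier}. Consequently, no functional of the law that is invariant under analytic bi-Lipschitz maps can equal $R^*$ for all sources. This excludes the Hausdorff, packing and R\'enyi dimensions, as well as $\gamma$.
\end{itemize}

\section{Conclusion}
\label{sec:concl}

The information dimension is not the fundamental limit of noiseless linear compression of memoryless sources. The optimal rate can take any value between the absolutely continuous mass and the information dimension, and an analytic change of variable can move it from zero to one. It does equal the information dimension for stationary ergodic digits and for Salem laws.

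The gains below $d$ concern exact measurements, since the converse of~\cite{WV10,WV12} rules out Lipschitz decoders at those rates. We have not obtained a formula for $R^*$ that covers every law. In particular, our converses do not decide whether $R^*=d$ for all self-similar laws with unequal ratios.

\appendices

\section{Useful lemmas}
\label{app:lemmas}

\begin{lemma}
\label{lem:genie}
For every $S\subseteq\{1,\dots,n\}$, we have $\Pc(\M)\le\Pc(\M_S)$. Moreover, suppose that $X$ has law $a\nu+(1-a)\nu'$, and let $S$ be the random set of entries drawn from $\nu$. Then $\Pc(\M)\le\E[\Pc^{\nu}(\M_S)]$, where $\Pc^\nu$ refers to the source law $\nu$ and equals one if $S$ is empty.
\end{lemma}

\begin{IEEEproof}
Condition on $S$ and on the entries outside $S$. A decoder for $\M$ then defines a decoder for $\M_S$ that is correct whenever the original one is.
\end{IEEEproof}

\begin{lemma}
\label{lem:ac}
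If $X$ has a density and $\ell<n$, then $\Pc(\M)=0$.
\end{lemma}

\begin{IEEEproof}
The Borel set $\{\x:g(\M\x)=\x\}$ meets each line parallel to a nonzero null vector of $\M$ in at most one point. By Fubini's theorem it is Lebesgue null.
\end{IEEEproof}

\begin{lemma}
\label{lem:bl}
Let $\M\in\R^{\ell\times n}$ have rank $\ell$ and columns $\mathbf a_1,\dots,\mathbf a_n$, and put $\beta=n/\ell$. Suppose that $|S|\le\beta\,\rank(\M_S)$ for all $S$. There is a constant $C$ such that, for all nonnegative Borel functions $g_i$,
\begin{equation}
\int_{\R^\ell}\prod_{i=1}^ng_i(\mathbf a_i^{\sf T}\w)\,d\w\le C\prod_{i=1}^n\|g_i\|_\beta .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Edmonds' theorem~\cite{Edmonds} states that a nonnegative vector $\z$ is a convex combination of the indicator vectors of column bases if $\sum_iz_i=\ell$ and $\sum_{i\in S}z_i\le\rank(\M_S)$ for all $S$. Hence there is a probability distribution $(\pi_B)$ on the bases with $\sum_{B\ni i}\pi_B=1/\beta$ for every $i$. The integrand equals $\prod_B(\prod_{i\in B}g_i(\mathbf a_i^{\sf T}\w)^\beta)^{\pi_B}$. H\"older's inequality and a linear change of variables bound the integral by
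\begin{equation*}
\prod_B\Big(|\det\M_B|^{-1}\prod_{i\in B}\|g_i\|_\beta^\beta\Big)^{\pi_B},
\end{equation*}
which has the required form.
\end{IEEEproof}

\begin{lemma}
\label{lem:scale}
Let $(\bu_k)_{k\in\mathbb Z}$ be stationary, not necessarily ergodic, with finitely many values in $\R^n$. Put $\x_k=\sum_{j\ge1}r^j\bu_{k+j}$ and $\y_k=\M\x_k$, and let $\F_k$ be generated by $(\bu_j)_{j\le k}$. Let $\z$ be an independent standard Gaussian vector and $J(\sigma)=I(\y_0;\y_0+\sigma\z\mid\F_0)$. Then
\begin{equation}
\frac{I(\bu_1;\y_0\mid\F_0)}{\log(1/r)}=\lim_{\sigma\to0}\frac{J(\sigma)}{\log(1/\sigma)}\le\ell .
\end{equation}
\end{lemma}

\begin{IEEEproof}
We have $\y_0=r(\M\bu_1+\y_1)$. Given $\F_1$, observing $\y_0+\sigma\z$ is thus equivalent to observing $\y_1+(\sigma/r)\z$. The chain rule and stationarity give
\begin{equation*}
J(\sigma)=I(\bu_1;\y_0+\sigma\z\mid\F_0)+J(\sigma/r).
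\end{equation*}
As $\sigma\to0$, the first term on the right tends to $I(\bu_1;\y_0\mid\F_0)$, by data processing and lower semicontinuity of mutual information. Summing over $\sigma=r,\dots,r^L$ proves the equality along $\sigma=r^L$, and monotonicity of $J$ extends it to all $\sigma$. Since $\y_0$ is bounded, $J(\sigma)\le\frac\ell2\log(1+C/\sigma^2)$, which gives the inequality.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:one}}
\label{app:one}

\subsection{Construction}

List the pairs $(k,\iota)$ with $1\le\iota\le k$ in order of nondecreasing $k$, repeating each pair
\begin{equation*}
T_k=k^2(4k^2)^{2k}
\end{equation*}
times. Let $(k_j,\iota_j)$ be the $j$-th term and put $b_j=1/(4k_j^2)$. Starting from $D_0=0$, choose integers $\eta_j$ successively so that
\begin{equation}
\eta_j\ge16^j(1+D_{j-1}),\qquad\psi(8^{j-1}/\eta_j)\ge2^{j+1},
\label{eq:eta}
\end{equation}
and set $D_j=D_{j-1}+k_j\eta_j$. In particular, $\eta_{j+1}\ge16^{j+1}\eta_j$ and $\eta_j\ge4^{j^2}$.

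For $1\le i\le k_j$, let $\lambda_{j,i}=i\eta_j-\mathbf 1\{i=\iota_j\}$. Define
\begin{equation*}
h_j(x)=2b_j\sum_{i=1}^{k_j}\cos(2\pi\lambda_{j,i}x),\qquad f_J=\prod_{j=1}^J(1+h_j),
\end{equation*}
with $f_0=1$. Write $\|\cdot\|_A$ for the sum of the absolute values of the Fourier coefficients. Then $\|h_j\|_A=1/(2k_j)\le1/2$, so
\begin{equation}
2^{-J}\le f_J\le\|f_J\|_A\le2^J .
\label{eq:fJ}
\end{equation}

Distinct elements of $\Omega_j=\{0\}\cup\{\pm\lambda_{j,i}:i\le k_j\}$ differ by at least $\eta_j-1>2D_{j-1}$. The sums $\omega_1+\dots+\omega_J$ with $\omega_j\in\Omega_j$ are therefore all distinct, as one sees from the last index at which two choices differ. The Fourier coefficient of $f_J$ at such a sum is $\prod_{j:\omega_j\ne0}b_j$. In particular, $f_J$ is a probability density on $[0,1]$.

The polynomial $f_j-f_{j-1}=f_{j-1}h_j$ has $A$-norm at most $2^{j-2}$. Its frequencies have modulus at least $\eta_j-1-D_{j-1}\ge\eta_j/2$. Its integral over any interval thus has modulus at most $2^{j-2}/\eta_j$. It follows that the distribution functions of the $f_J$ converge uniformly to that of an atomless law $\mu$, and that
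\begin{equation}
\Big|\mu(I)-\int_If_J\Big|\le\frac{2^J}{\eta_{J+1}}
\label{eq:tail}
\end{equation}
for every interval $I\subseteq[0,1]$. For $X\sim\mu$ and $j\ne j'$, passing to the limit in the Fourier coefficients gives
\begin{equation}
\varphi_X(\lambda_{j,i})=b_j,\qquad\varphi_X(\lambda_{j,i}-\lambda_{j',i})=b_jb_{j'} .
\label{eq:coef}
\end{equation}

\subsection{The decoder}

Let $y=\sum_{i=1}^nix_i$, and fix $\iota\le n\le k$. Let $\mathcal J$ be the set of the $T_k$ indices $j$ with $(k_j,\iota_j)=(k,\iota)$, and put $b=1/(4k^2)$. For $j\in\mathcal J$, the definition of $\lambda_{j,i}$ gives
\begin{equation*}
e(\eta_jy)=e(x_\iota)Z_j,\qquad Z_j=\prod_{i=1}^ne(\lambda_{j,i}x_i).
\end{equation*}
By (\ref{eq:coef}) and the independence of the entries, the $Z_j$ are uncorrelated, with mean $b^n$ and variance at most one. Therefore
\begin{equation*}
\E\bigg|\frac1{T_kb^n}\sum_{j\in\mathcal J}e(\eta_jy)-e(x_\iota)\bigg|^2\le\frac1{T_kb^{2n}}\le\frac1{k^2}.
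\end{equation*}
The bounds are summable in $k$, so these functions of $y$ converge almost surely to $e(x_\iota)$. Since $0<x_\iota<1$ almost surely, the limit determines $x_\iota$. This proves the first property.

\subsection{Uniformity at small scales}

The numbers $\delta_J=8^{J-1}/\eta_J$ decrease to zero. Suppose that $\delta_{J+1}\le|I|<\delta_J$ with $J\ge1$. The right side of (\ref{eq:tail}) is then at most $4^{-J}|I|$, so (\ref{eq:fJ}) gives
\begin{equation*}
2^{-J-1}\le\mu(I)/|I|\le2^{J+1}.
\end{equation*}
As $\psi(|I|)\ge\psi(\delta_J)\ge2^{J+1}$, this proves (\ref{eq:flat}). Also, $J=\mathcal O(\sqrt{\log(1/|I|)})$. Hence $H(\lfloor NX\rfloor)=\log N-\mathcal O(\sqrt{\log N})$ and $d(X)=1$.

Next, $|(\log f_{J-1})'|\le2\sum_{j<J}\|h_j'\|_\infty\le2\pi D_{J-1}$, while $D_{J-1}\delta_J\le2^{-J}$ by (\ref{eq:eta}). In addition, $\|h_J\|_\infty\to0$. The ratio of the maximum to the minimum of $f_J$ on $I\cup I'$ therefore tends to one uniformly. The relative error in (\ref{eq:tail}) is at most $2^{-J}$, and so $\mu(I)/\mu(I')\to1$ uniformly.

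\subsection{Fourier decay of $X+X^2$}

Van der Corput's lemma~\cite[Ch.~VIII]{Stein} bounds $|\int_0^1e(\phi(x))\,dx|$ by $C\Lambda^{-1/2}$ if $|\phi''|\ge\Lambda$, and by $C\Lambda^{-1}$ if $\phi'$ is monotone and $|\phi'|\ge\Lambda$. We apply it to $\phi(x)=t(x+x^2)+\lambda x$.

For $|t|\ge2$, let $J\ge0$ be the least integer with $\eta_{J+1}\ge12|t|$, so that $J=\mathcal O(\sqrt{\log|t|})$. Use the first bound for every frequency $\lambda$ of $f_J$. For a frequency of $f_j-f_{j-1}$ with $j>J$, use the second bound, since $|\phi'|\ge\eta_j/2-3|t|\ge\eta_j/4$. We obtain
\begin{equation*}
|\varphi_{X+X^2}(t)|\le C\,2^J|t|^{-1/2}+C\sum_{j>J}\frac{2^j}{\eta_j}\le C'\,2^J|t|^{-1/2}.
\end{equation*}
Since $2^J=|t|^{o(1)}$, the third property follows.

\section{Proof of Theorem~\ref{th:fold}}
\label{app:fold}

We first prove a statement at fixed block length. It does not require independent entries.

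\begin{lemma}
\label{lem:baire}
Let $s,\varepsilon\ge0$. Suppose that, for arbitrarily large $N$, there are $\xi\ge1$ and a union $\mathcal T$ of at most $N^s$ closed cubes of side $1/N$ in $\R^n/\mathbb Z^n$ such that $\PP[\xi\x\bmod1\in\mathcal T]\ge1-\varepsilon$. If $\ell>s+1$, then $\Pc(\M)\ge1-n\varepsilon$ for a residual set of $\M\in\R^{\ell\times n}$.
\end{lemma}

\begin{IEEEproof}
For $i\le n$ and $0<\delta<1$, let $\mathcal U_{i,\delta}$ be the set of matrices for which some continuous $g:\R^\ell\to\R$ satisfies
\begin{equation}
\PP[\,|g(\M\x)-x_i|<\delta\,]>1-\varepsilon-3\delta .
\label{eq:open}
\end{equation}
For fixed $g$, the left side is lower semicontinuous in $\M$ by Fatou's lemma. Thus $\mathcal U_{i,\delta}$ is open. We show that it is dense.

Fix a rational matrix $\mathbf C/q$, with $\mathbf C$ an integer matrix and $q$ a positive integer. Choose $M\ge1$ with $\PP[|x_i|>M]<\delta$, and let $0<\kappa\le1/(4M)$. Take $N$, $\xi$ and $\mathcal T$ as in the hypothesis, with $N$ to be specified. For $\w\in[-1,1]^\ell$, put
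\begin{equation*}
\M_\w=\frac1q\mathbf C+\frac{\kappa}{q\xi}\,\w\mathbf e_i^{\sf T},
\end{equation*}
where $\mathbf e_i$ is the $i$-th coordinate vector. Each entry of $\M_\w$ is within $\kappa$ of the corresponding entry of $\mathbf C/q$. From $\y=\M_\w\x$, the decoder computes the point
\begin{equation*}
\z=q\xi\y=\boldsymbol\theta+\kappa x_i\w\quad\text{in }\R^\ell/\mathbb Z^\ell,
\end{equation*}
where $\boldsymbol\theta=\mathbf C\xi\x\bmod1$.

Because $\mathbf C$ is an integer matrix, it defines a map between the two tori. The compact set $\mathcal K=\mathbf C\mathcal T$ is covered by at most $N^s$ balls of radius $c_0/N$ in the maximum norm, where $c_0$ is the largest absolute row sum of $\mathbf C$. Let $\hat x_i$ be the least $u\in[-M,M]$ with $\z-\kappa u\w\in\mathcal K$, and let $\hat x_i=0$ if there is none. This is a Borel function of $\y$.

Fix $\x$ with $\xi\x\bmod1\in\mathcal T$ and $|x_i|\le M$. Then $u=x_i$ is admissible. If $|\hat x_i-x_i|\ge\delta$, it follows that $\boldsymbol\theta+\kappa v\w\in\mathcal K$ for some $v$ with $\delta\le|v|\le2M$. This range of $v$ has a $1/N$-net with at most $4MN+2$ points. For some net point $v'$, the point $\boldsymbol\theta+\kappa v'\w$ then lies within $1/N$ of $\mathcal K$.

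Now draw $\w$ uniformly from $[-1,1]^\ell$. The vector $\kappa v'\w$ is uniform on a cube with side between $2\kappa\delta$ and $1$, so its density on the torus is at most $(2\kappa\delta)^{-\ell}$. The probability that $|\hat x_i-x_i|\ge\delta$ is therefore at most
\begin{equation}
(4MN+2)\,N^s\Big(\frac{c_0+1}{\kappa\delta N}\Big)^{\ell}.
\label{eq:union}
\end{equation}
The constants $M$, $c_0$, $\kappa$ and $\delta$ do not depend on $N$ or $\xi$. Since $\ell>s+1$, we can choose $N$ so that (\ref{eq:union}) is below $\delta$.

By Fubini's theorem, some fixed $\w$ then gives $\PP[|\hat x_i-x_i|<\delta]>1-\varepsilon-2\delta$. By Lusin's theorem, $\hat x_i$ agrees with a continuous function of $\y$ outside an event of probability at most $\delta$. Hence $\M_\w\in\mathcal U_{i,\delta}$. The rational matrix was arbitrary and $\kappa$ can be arbitrarily small, so $\mathcal U_{i,\delta}$ is dense.

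Let $\M$ lie in $\mathcal U_{i,1/k}$ for all $i\le n$ and $k\ge2$, which is a residual condition. Write $\pi_\y$ for the conditional law of $x_i$ given $\y$. By (\ref{eq:open}),
\begin{equation*}
\E\Big[\sup_u\pi_\y([u-1/k,u+1/k])\Big]>1-\varepsilon-3/k .
\end{equation*}
As $k\to\infty$, the supremum decreases to the largest point mass of $\pi_\y$. The decoder that outputs the leftmost atom of largest mass (and zero if there is no atom) thus recovers $x_i$ exactly with probability at least $1-\varepsilon$. A union bound over $i$ completes the proof.
\end{IEEEproof}

We now prove the theorem. Write $d_\circ=d_\circ(X)$ and choose $0<\tau<1$ with $d_\circ+2\tau<R$. For arbitrarily large $N\ge3$, there is $\xi\ge1$ such that $V=\lfloor N\{\xi X\}\rfloor$ has entropy at most $(d_\circ+\tau)\log N$. Let $p$ be the probability mass function of $V$, and put $W=-\log p(V)/\log N$. Then $\E[W]\le d_\circ+\tau$. Since $V$ takes at most $N$ values, concavity gives
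\begin{equation*}
\E[\exp W]=\sum_vp(v)^{1-1/\log N}\le N^{1/\log N}<3 .
\end{equation*}

For $0\le\lambda\le1$ we have $\exp(\lambda W)\le1+\lambda W+\lambda^2\exp W$. Put $s=n(d_\circ+2\tau)$. Chernoff's bound with $\lambda=\tau/6$ gives, for independent copies of $W$,
\begin{equation*}
\PP[W_1+\dots+W_n>s]\le\exp(-n\tau^2/12).
\end{equation*}
Every sequence $(v_1,\dots,v_n)$ for which this sum is at most $s$ has probability at least $N^{-s}$, so there are at most $N^s$ such sequences. The corresponding cubes satisfy the hypothesis of Lemma~\ref{lem:baire} with $\varepsilon=\exp(-n\tau^2/12)$, which does not depend on $N$. Since $\lfloor Rn\rfloor>s+1$ for large $n$, the theorem follows with $c=\tau^2/13$.

\section{Proof of Theorem~\ref{th:fourier}}
\label{app:fourier}

The function $\varphi_X$ is uniformly continuous and lies in some $L^p$ with $p<\infty$. It therefore vanishes at infinity, and $X$ has no atoms. If $\M$ has a zero column, the corresponding entry is independent of $\y$, so $\Pc(\M)=0$.

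Otherwise, choose a nonempty $S$ that maximizes $|S|/\rank(\M_S)$, and call the maximum $\beta$. Then $\beta\ge n/\ell>1$, and $|\varphi_X|^2\in L^\beta$ because $|\varphi_X|\le1$. By Lemma~\ref{lem:genie}, we may replace $\M$ by $\M_S$ and delete dependent rows. After renaming the dimensions, $\M$ satisfies the hypotheses of Lemma~\ref{lem:bl} with $n/\ell=\beta>1$.

For $\bt\in\R^n$, consider the complex measure
\begin{equation*}
B\mapsto\E[e(\bt^{\sf T}\x)\mathbf 1\{\y\in B\}]
\end{equation*}
on $\R^\ell$. Its Fourier transform at $\w$ is $\prod_i\varphi_X(\mathbf a_i^{\sf T}\w+t_i)$, which is square integrable by Lemma~\ref{lem:bl}. Hence the measure has a density $f_\bt\in L^2$. The function $f_{\mathbf 0}$ is the density of $\y$, we have $|f_\bt|\le f_{\mathbf 0}$ almost everywhere, and
\begin{equation}
\E\big|\E[e(\bt^{\sf T}\x)\mid\y]\big|=\|f_\bt\|_1 .
\label{eq:cond}
\end{equation}

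Suppose that the distance from $\bt$ to the row space of $\M$ exceeds $T\sqrt n$. For every $\w$, some index $i$ then has $|\mathbf a_i^{\sf T}\w+t_i|>T$. Plancherel's identity and Lemma~\ref{lem:bl} give
\begin{equation*}
\|f_\bt\|_2^2\le Cn\,\big\||\varphi_X|^2\mathbf 1\{|\cdot|>T\}\big\|_\beta\,\big\||\varphi_X|^2\big\|_\beta^{n-1}.
\end{equation*}
Thus $\|f_\bt\|_2\to0$ as this distance tends to infinity. Since $|f_\bt|\le f_{\mathbf 0}\in L^1$, we also have $\|f_\bt\|_1\to0$.

Choose $\mathbf v\ne\mathbf 0$ with $\M\mathbf v=\mathbf 0$. For every fixed $\bt$, the distance from $\bt+k\mathbf v$ to the row space tends to infinity with $k$. By (\ref{eq:cond}),
\begin{equation}
\lim_{k\to\infty}\E\big|\E[F(\x)\,e(k\mathbf v^{\sf T}\x)\mid\y]\big|=0
\label{eq:RL}
\end{equation}
whenever $F$ is a finite linear combination of functions $e(\bt^{\sf T}\x)$. These combinations are dense in $L^1$ of the law of $\x$, and conditional expectation is a contraction on $L^1$. So (\ref{eq:RL}) holds for every integrable $F$.

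Given a decoder $g$, take $F(\x)=\mathbf 1\{g(\M\x)=\x\}$. Then
\begin{equation*}
\E[F(\x)\,e(k\mathbf v^{\sf T}\x)\mid\y]=e(k\mathbf v^{\sf T}g(\y))\,\E[F(\x)\mid\y].
\end{equation*}
The expectation in (\ref{eq:RL}) equals $\PP[g(\y)=\x]$ for every $k$, so this probability is zero.

\section{Proof of Theorem~\ref{th:digits}}
\label{app:digits}

\subsection{The dimension of the source}

Consider first a single copy of (\ref{eq:digits}), with past $\F_0$, and apply Lemma~\ref{lem:scale} with $n=\ell=1$ and $\M=1$. The chain rule gives
\begin{equation*}
I(X;X+\sigma Z)=J(\sigma)+I(\F_0;X+\sigma Z).
\end{equation*}
Let $\sigma=r^L$. Given $U_1,\dots,U_L$, the variable $X$ lies in an interval of length $\mathcal O(\sigma)$. The last term is therefore at most $I(\F_0;U_1,\dots,U_L)+\mathcal O(1)$. By stationarity,
\begin{equation*}
I(\F_0;U_1,\dots,U_L)=H(U_1,\dots,U_L)-LH(U_1\mid\F_0),
\end{equation*}
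which is $o(L)$. By (\ref{eq:mi}), Lemma~\ref{lem:scale} and monotonicity in $\sigma$, the dimension exists and satisfies
\begin{equation}
I(U_1;X\mid\F_0)=d(X)\log(1/r).
\label{eq:dim}
\end{equation}

\subsection{The strong converse}

Now let $(\bu_k)$ consist of $n$ independent copies of $(U_k)$. We use the notation of Lemma~\ref{lem:scale}, so that $\x=\x_0$ and $\y=\y_0$. Define three stationary sequences:
\begin{itemize}
\item $m_k$ is the mass that the conditional law of $\x_k$ given $(\y_k,\F_k)$ assigns to the realized value of $\x_k$;
\item $\alpha_k$ is the conditional probability of the realized value of $\bu_{k+1}$ given $(\x_k,\F_k)$;
\item $\beta_k$ is its conditional probability given $(\y_k,\F_k)$.
\end{itemize}
Since the alphabet is finite, $\alpha_k$ and $\beta_k$ are positive almost surely and have integrable logarithms.

Suppose that $\Pc(\M)>0$. Then the event $D=\{m_0>0\}$ has positive probability, because a decoder can succeed with positive conditional probability only by selecting an atom.

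The data $(\y_{k+1},\F_{k+1})$ and $(\y_k,\F_k,\bu_{k+1})$ determine each other. Given $\bu_{k+1}$, so do $\x_k$ and $\x_{k+1}$. Bayes' rule therefore yields, almost surely,
\begin{equation}
m_{k+1}=m_k\,\alpha_k/\beta_k .
\end{equation}
Hence $D$ is shift invariant up to a null set. On $D$, we have for all $L$
\begin{equation*}
\sum_{k=0}^{L-1}\log\frac{\alpha_k}{\beta_k}=\log\frac{m_L}{m_0}\le-\log m_0<\infty .
\end{equation*}
Let $Q=\PP[\,\cdot\mid D]$, which is a stationary law. Birkhoff's ergodic theorem gives
\begin{equation}
\E_Q[\log\alpha_0]\le\E_Q[\log\beta_0].
\label{eq:birk}
\end{equation}

An invariant event agrees almost surely with an event in $\F_0$. To see this, approximate it by events that depend on finitely many coordinates, and shift these into the past. Consequently, conditional probabilities given a $\sigma$-field that contains $\F_0$ are the same under $Q$ and under $\PP$, $Q$-almost surely. Let $\rho_0$ be the conditional probability of the realized value of $\bu_1$ given $\F_0$. Lemma~\ref{lem:scale}, applied under $Q$, and (\ref{eq:birk}) give
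\begin{IEEEeqnarray}{rCl}
\ell\log(1/r)&\ge&I_Q(\bu_1;\y_0\mid\F_0)\nonumber\\
&=&\E_Q\Big[\log\frac{\beta_0}{\rho_0}\Big]\ge\E_Q\Big[\log\frac{\alpha_0}{\rho_0}\Big].
\label{eq:last}
\end{IEEEeqnarray}

The $n$ digit processes are independent under $\PP$. Thus $\log(\alpha_0/\rho_0)$ is a sum of $n$ terms, the $i$-th of which depends only on the $i$-th process and has $\PP$-mean given by (\ref{eq:dim}). Under $Q$, the law of the $i$-th process is stationary and absolutely continuous with respect to its original law. That law is ergodic, so the two coincide. The right side of (\ref{eq:last}) therefore equals $n\,d(X)\log(1/r)$, and $\ell\ge n\,d(X)$. This proves the theorem.

\end{document}
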